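\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\del}{\partial}
\newcommand{\std}{{\rm N}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\DeclarePairedDelimiter\paren{(}{)}
\DeclarePairedDelimiter\abs{|}{|}
\DeclarePairedDelimiter\norm{\Vert}{\Vert}

\begin{document}

\title[A short proof of the gap bound]{A short proof of the eigenvalue gap bound for compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 81Q35}

\begin{abstract}
For the Laplacian on a compact metric graph with standard and Dirichlet vertices, Borthwick, Harrell, and Yu
bounded $\lambda_2-\lambda_1$ from below in terms of the total length $L$ and the shortest edge length $\ell_0$.
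We give a one-page proof of their theorem, based on Taylor's formula, with the improved constant $\ell_0^{-2}e^{-2L/\ell_0}$.
A refinement shows that the best constant decays exponentially in $L/\ell_0$, with the golden ratio as base.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the gap $\lambda_2-\lambda_1$ is a quantitative form of the statement that the ground state is simple.
For convex Euclidean domains, such a bound was found by Singer-Wong-Yau-Yau \cite{SWYY}, and the sharp
constant by Andrews-Clutterbuck \cite{AC}. Without convexity, tunneling can make the gap exponentially small.
Lower bounds of exponential type were proven for one-dimensional Schr\"odinger operators by Kirsch-Simon \cite{KS}.

Here we work on a connected metric graph $\Gamma$ with finitely many edges, allowing loops and parallel edges.
We write $L<\infty$ for the total length and $\ell_0$ for the length of the shortest edge. The vertices are divided into a set
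$\calV_0$ of Dirichlet vertices, each of degree one, and a set $\calV_\std$ of standard vertices.
The Laplacian is defined by the form $\norm{u'}^2$ on the functions in $H^1(\Gamma)$ that vanish on $\calV_0$.
Its eigenfunctions are continuous, solve $-u''=\lambda u$ on the edges, and satisfy the Kirchhoff condition
\begin{equation}\label{kirchhoff}
\sum_{e\sim v}\del_e u(v)=0\qquad\text{for }v\in\calV_\std,
\end{equation}
where $\del_e u(v)$ is the outgoing derivative along $e$. Loops are counted twice in such sums and in the degree $d_v$.
We list the eigenvalues with multiplicity as $0\le\lambda_1\le\lambda_2\le\dots$.

If $\calV_0$ is empty, then $\lambda_1=0$, and Nicaise \cite{Nicaise} showed that $\lambda_2\ge\pi^2/L^2$.
For $\calV_0\ne\emptyset$, the main result of Borthwick-Harrell-Yu \cite[Thm.~1.2]{BHY} is the bound
\begin{equation}\label{bhy.bound}
\lambda_2-\lambda_1\ge C(L,\ell_0)>0,
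\end{equation}
and their examples show that neither parameter can be dropped. Their proof has three stages: a weighted Cheeger
inequality modeled on Cheng-Oden \cite{CO}, a Harnack inequality for the first eigenfunction, and a case analysis of cuts
which compares the weighted and unweighted Cheeger constants. With $N:=L/\ell_0$, the resulting constant has the size
$\ell_0^{-2}N^{-(8+o(1))N}$ as $N\to\infty$. The mere existence of a constant can also be deduced by compactness, from
the simplicity of $\lambda_1$ \cite{Kurasov} and the continuity of eigenvalues in the edge lengths \cite{BK}, but that
argument supplies no value for it. Related recent work treats the gap for Schr\"odinger operators on metric graphs \cite{AEHK}
and upper bounds on eigenvalue ratios \cite{HKR}.

We prove \eqref{bhy.bound} directly, in the following explicit form:

\begin{theorem}\label{main.thm}
Let $\Gamma$ be a compact, connected metric graph with $\calV_0\ne\emptyset$. Then
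\[
\lambda_2-\lambda_1\ge\frac{1}{\ell_0^2}\,e^{-2L/\ell_0}.
\]
\end{theorem}

The idea is to scale the second eigenfunction $\phi_2$ until it touches the first, $\phi_1$, from below.
If $\max\phi_1=1$, then the difference $w=\phi_1-\phi_2$ is nonnegative, has a double zero, and satisfies
$w''\le\lambda_2-\lambda_1$. These properties force $w$ to be small everywhere when the gap is small.
On the other hand, the sign of $\phi_2$ can be chosen so that $w$ reaches the value $1$.
No Cheeger constant or quantitative bound on $\phi_1$ is needed, and the positivity of $\phi_1$ and simplicity
of $\lambda_1$ are proven along the way.

Touching one solution with a multiple of another is a classical way to prove that a principal eigenvalue is simple;
see, for example, Berestycki-Nirenberg-Varadhan \cite{BNV}. Quantitative relatives include Hopf's bound on the second
eigenvalue of a positive integral operator \cite{Hopf} and the study of $\phi_2/\phi_1$ in \cite{SWYY}.
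To carry an estimate across a vertex, we combine \eqref{kirchhoff} with positivity on the neighboring edges.
This device is used for $\phi_1$ in the proof of \cite[Prop.~3.1]{BHY}, and an earlier Harnack inequality on metric
graphs is due to Harrell-Maltsev \cite[Thm.~2.2]{HM}. The simplification here comes from applying such an estimate to $w$,
with the gap as an inhomogeneous term.

With more careful counting, the same method gives the optimal exponential rate.

\begin{theorem}\label{sharp.thm}
Let $\tau:=(1+\sqrt5)/2$. Under the hypotheses of Theorem~\ref{main.thm},
\[
\lambda_2-\lambda_1\ge\frac{1}{3L\ell_0}\,\tau^{-L/\ell_0}.
\]
\end{theorem}

The following example shows that $\tau$ cannot be replaced by a smaller number. The best constant in
\eqref{bhy.bound} is therefore $\ell_0^{-2}\tau^{-(1+o(1))N}$ as $N\to\infty$.

\begin{example}\label{comb.ex}
Take a path with unit edges and $2n$ vertices, labeled by the half-integers $j$ with $\abs{j}\le n-\frac12$.
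Attach a pendant edge of length $1$ to every vertex, and a further pendant edge of length $a\ge4$ to each of the two
end vertices. Impose Dirichlet conditions at all leaves. This comb has $\ell_0=1$ and $L=4n-1+2a$.

A test function on a long edge gives $\sigma:=\sqrt{\lambda_1}\le\pi/a$, so we can define $\kappa>0$ by
$2\cosh\kappa=3\cos\sigma$. Since $\phi_1$ is positive and $\lambda_1$ is simple, $\phi_1$ is even under the reflection
$j\mapsto-j$. For $\abs{j}<n-\frac12$, the condition \eqref{kirchhoff} reads
\[
\phi_1(j-1)+\phi_1(j+1)=3\cos\sigma\;\phi_1(j),
\]
and so we may normalize $\phi_1(j)=\cosh(\kappa j)$. On the middle edge $\abs{x}\le\frac12$, we then have
\[
\phi_1(x)^2=\frac{1+\cosh\kappa}{1+\cos\sigma}\cos^2(\sigma x)\le\frac54.
\]
Let $f$ be the continuous function equal to $2x$ on this edge and to $\pm1$ elsewhere. Then $\norm{f'\phi_1}^2\le5$,
while the concavity of $\phi_1$ on the two outermost unit pendant edges gives
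\[
\norm{f\phi_1}^2\ge\tfrac23\cosh^2\paren*{(n-\tfrac12)\kappa}\ge\tfrac16e^{(2n-1)\kappa}.
\]
Testing the eigenvalue equation against $f^2\phi_1$ yields the familiar identity
$\norm{(f\phi_1)'}^2=\lambda_1\norm{f\phi_1}^2+\norm{f'\phi_1}^2$. As $f\phi_1$ is odd, it is orthogonal to $\phi_1$, and min-max gives
\[
\lambda_2-\lambda_1\le30\,e^{-(2n-1)\kappa}.
\]
Because $\tau^2+\tau^{-2}=3$, we have $\kappa=2\log\tau+O(a^{-2})$. Any large $L$ can be written as $4n-1+2a$ with
$L^{1/3}\le a\le L^{1/3}+2$, and for this choice $\lambda_2-\lambda_1\le\tau^{-L+O(L^{1/3})}$.
\end{example}

The proof of Theorem~\ref{main.thm} consists of a growth estimate in \S\ref{growth.sec} and its application in
\S\ref{gap.sec}. The last section, \S\ref{refine.sec}, is needed only for Theorem~\ref{sharp.thm}.

\section{Growth from a double zero}\label{growth.sec}

Dividing all lengths by $\ell_0$ multiplies the eigenvalues by $\ell_0^2$, so from now on we assume that $\ell_0=1$.
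Let $w\ge0$ be a continuous function on $\Gamma$ which is $C^2$ on each closed edge and satisfies \eqref{kirchhoff}.
We call $p\in\Gamma$ a \emph{double zero} of $w$ if $w$ and all of its outgoing derivatives vanish at $p$.
Every zero outside $\calV_0$ is double, because the outgoing derivatives there are nonnegative and sum to zero.

\begin{lemma}\label{growth.lemma}
Suppose that $w$, as above, has a double zero and satisfies $w''\le\delta$ on all edges, for a constant $\delta\ge0$. Then
\[
w\le\delta e^{2L}\quad\text{on }\Gamma.
\]
\end{lemma}

\begin{proof}
Set $u:=w+\delta\ge\delta$. On a segment of an edge $e$, parametrized by arclength $x$ from a point $v$, Taylor's formula gives
\begin{equation}\label{taylor}
u(x)\le u(v)+x\,\del_eu(v)+\tfrac12\delta x^2.
\end{equation}
If $v$ is the double zero $p$, this implies
\begin{equation}\label{first.step}
u(x)\le\delta e^x.
\end{equation}
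If $v\in\calV_\std$, then taking $x=1$ in \eqref{taylor} shows that each of the $d_v$ outgoing derivatives is at least $-u(v)$.
Since they sum to zero, each is at most $(d_v-1)u(v)$. Hence, by \eqref{taylor} again,
\begin{equation}\label{next.step}
u(x)\le\paren*{1+(d_v-1)x+\tfrac12x^2}u(v)\le d_v\,e^x\,u(v).
\end{equation}

Now join $p$ to any other point $q$ by a simple path. The vertices in the interior of this path have degree at least two,
so they lie in $\calV_\std$. Applying \eqref{first.step} to the first segment and \eqref{next.step} to each later one gives
\[
u(q)\le\delta e^{L}\prod_{v\in\calV_\std}d_v.
\]
The product is at most $e^L$, because $d_v\le e^{d_v/2}$ and half the sum of all degrees is the number of edges, which is at most $L$.
\end{proof}

\section{Estimation of the gap}\label{gap.sec}

We use Lemma~\ref{growth.lemma} twice, first for $\phi_1$ and then for $\phi_1-\phi_2$.

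\begin{proof}[Proof of Theorem~\ref{main.thm}]
Taking the absolute value does not change the Rayleigh quotient of a real function, so there is a first eigenfunction $\phi_1\ge0$.
As $\phi_1''\le0$, Lemma~\ref{growth.lemma} with $\delta=0$ shows that $\phi_1$ has no double zero.
Thus $\phi_1>0$ off $\calV_0$, and $\phi_1'\ne0$ on $\calV_0$. Normalize so that $\max\phi_1=\phi_1(q)=1$.

Let $\phi_2$ be a real eigenfunction for $\lambda_2$, orthogonal to $\phi_1$, with the sign chosen so that $\phi_2(q)\le0$.
By l'H\^opital's rule, the ratio $\phi_2/\phi_1$ extends continuously to $\calV_0$, where it equals $\phi_2'/\phi_1'$.
It therefore attains its maximum at some $p\in\Gamma$. The maximum is positive, by orthogonality, and we multiply $\phi_2$ by a
positive constant to make it equal to $1$.

The function
\[
w:=\phi_1-\phi_2
\]
is then nonnegative, satisfies \eqref{kirchhoff}, and vanishes at $p$. This zero is double: for $p\notin\calV_0$ that is automatic,
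and for $p\in\calV_0$ we have $\phi_2'(p)=\phi_1'(p)$. Finally,
\[
w''=(\lambda_2-\lambda_1)\phi_1-\lambda_2w\le\lambda_2-\lambda_1,
\]
and so Lemma~\ref{growth.lemma} gives
\begin{equation}\label{final}
1\le w(q)\le(\lambda_2-\lambda_1)e^{2L}.
\end{equation}
\end{proof}

\section{Refinement of the lower bound}\label{refine.sec}

The estimate \eqref{next.step} discards what is known about the derivative on arrival at a vertex.
Keeping track of the value and the derivative together gives a sharper result.

\begin{lemma}\label{sharp.lemma}
Under the hypotheses of Lemma~\ref{growth.lemma}, $w\le3\delta L\tau^L$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $p$ be the double zero and fix $q\ne p$. Declare $p$ and $q$ to be vertices, if they are not already.
Only edges incident to $p$ or $q$ can now be shorter than $1$. Choose a path $p=v_0,\dots,v_n=q$ with the fewest edges,
and denote its edge lengths by $a_1,\dots,a_n$. Write $w_i:=w(v_i)$.

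For $0\le i<n$, the outgoing derivatives of $w$ at $v_i$ sum to zero. Apply \eqref{taylor} along the whole of each
edge $e$ at $v_i$, divide by its length $\ell_e$, and sum. With $v_e$ denoting the far endpoint of $e$, this gives
\begin{equation}\label{discrete}
\sum_{e\sim v_i}\frac{w(v_e)-w_i}{\ell_e}\le\delta m_i,\qquad m_i:=\frac12\sum_{e\sim v_i}\ell_e.
\end{equation}
Note that $\sum_im_i\le L$.

By the minimality of the path, each edge in \eqref{discrete} is a loop, leads to $v_{i\pm1}$, or leads to a vertex off the path.
Loops contribute zero to the left side. For $0<i<n$, let $k_i$ be the number of edges of the third kind. They have length
at least $1$, so each contributes at least $-w_i$. For $i=0$ such edges contribute nonnegative terms, and we set $k_0:=0$.
Define $r_i\le a_i$ by $1/r_i=\sum1/\ell_e$, summed over the edges joining $v_{i-1}$ to $v_i$, and put
\[
J_0:=0,\qquad J_i:=\frac{w_i-w_{i-1}}{r_i}.
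\]
For $0\le i<n$, we then have
\[
J_{i+1}\le J_i+k_iw_i+\delta m_i,\qquad w_{i+1}=w_i+r_{i+1}J_{i+1}.
\]
Hence the nonnegative column vectors $X_i:=(w_i,\max(J_i,0))^T$ satisfy $X_0=0$ and, componentwise,
\begin{equation}\label{transfer}
X_{i+1}\le\begin{pmatrix}1&r_{i+1}\\0&1\end{pmatrix}
\left[\begin{pmatrix}1&0\\k_i&1\end{pmatrix}X_i+\begin{pmatrix}0\\\delta m_i\end{pmatrix}\right].
\end{equation}

A shear matrix with off-diagonal entry $t\ge0$ has Euclidean operator norm
\[
s(t):=\frac t2+\sqrt{1+\frac{t^2}4}=e^{\arsinh(t/2)}\ge1.
\]
Taking norms in \eqref{transfer} and iterating, we obtain
\[
w(q)\le\abs{X_n}\le\delta L\prod_{i=0}^{n-1}s(r_{i+1})\,s(k_i).
\]
The function $\log s$ is increasing and concave, with $s(0)=1$ and $s(1)=\tau$. It follows that $s(k_i)\le\tau^{k_i}$ and
$s(r_i)\le\tau^{\max(a_i,1)}$. Only $a_1$ and $a_n$ can be less than $1$. Moreover, $\sum a_i+\sum k_i\le L$, since the
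edges counted by the $k_i$ are distinct, do not belong to the path, and have length at least $1$.
The product is therefore at most $\tau^{L+2}<3\tau^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp.thm}]
Use Lemma~\ref{sharp.lemma} in place of Lemma~\ref{growth.lemma} in \eqref{final}.
\end{proof}

\end{document}
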